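\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cM}{\mathcal M}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cU}{\mathcal U}
\newcommand{\Qi}{\mathcal Q_{\rm iid}}
\newcommand{\Var}{\operatorname{TV}}

\begin{document}

\title{Exact robust optimization at the large deviations scale\\ for queueing networks via a Hopf formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
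\maketitle

\begin{abstract}
This paper solves the problem of controlling a multiclass queueing network optimally at the large deviations (LD) scale, for convex increasing costs. The topology and routing are arbitrary. Interarrival and service times have general distributions, which need only be known to lie in given uncertainty classes. Three criteria are treated: a risk-sensitive (RS) terminal cost, an RS escape time, and the steady state overflow probability. In each case the optimal worst-case exponent is given by a finite dimensional formula involving one explicit Hamiltonian. It is attained by a max-weight policy whose weights are a Euclidean projection of the queue lengths. The first two results require no moment assumptions. The RS problems had previously been solved explicitly only for Markovian tandem queues, and for a single server with sufficiently large cost parameters. For the multiclass $G/G/1$ queue we further show that a static priority rule is asymptotically optimal for all linear costs, all initial conditions and all the uncertainty classes considered.
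\end{abstract}

\section{Introduction}

Risk-sensitive (RS) control at the large deviations (LD) scale asks how a queueing system should be run when its performance is decided by rare excursions of the queues. These excursions depend on the tails of the arrival and service distributions, which are seldom known, so the answer should hold across a class of models. Atar, Budhiraja, Dupuis and Wu \cite{ABDW} approached this problem through the R\'enyi bounds of \cite{ACD}. They bound the worst-case cost over a class by the cost of a Markovian reference model plus a divergence term, and apply the bound to scheduling in the multiclass $G/G/1$ queue. This leaves open what the optimal worst-case cost is and which policy attains it. The present paper answers both questions, and does so for general networks.

There are two obstacles. (1) Even for a known Markovian model, the limit problem is a differential game. The control determines which sources of noise are active, the Hamiltonian is in general neither convex nor concave, and empty buffers impose boundary conditions. (2) With general distributions the queue lengths are not a Markovian state, and a policy may exploit the ages of interrupted services.

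Nevertheless the solution is explicit. To each arrival or service activity $j$ we attach a convex function $h_j$ on $\R^d$, where $d$ is the number of buffers. It is defined by a scalar equation in the Laplace transforms of the admissible distributions. With $\cU$ the set of feasible allocations of effort, let
\[
H(p)=\min_{u\in\cU}\sum_j u_jh_j(p).
\]
For a convex increasing cost $g$ with conjugate $g^*$, and initial state close to $nx$, we prove that
\begin{equation}\label{intro}
\lim_{n\to\infty}\ \inf_{\rm policies}\ \sup_{\rm models}\ \frac1n\log E\,e^{ng(X(nT)/n)}
=\max_{p\ge0}\,\{p\cdot x-g^*(p)+TH(p)\}.
\end{equation}
Similar formulas give the optimal RS escape cost and the optimal decay rate of the steady state overflow probability. For each criterion we construct a policy that attains the optimum and uses no information on ages.

The closest earlier work is as follows. Atar, Dupuis and Shwartz \cite{ADS1} characterized the limiting escape cost of Markovian networks with deterministic routing as a viscosity solution. They singled out random and controlled routing as substantially harder. They solved the equation for a single server with a large cost parameter, and in \cite{ADS2} for tandem queues, where the asymptotic optimality of the associated policy was left unproved. For finite horizon costs, Atar, Goswami and Shwartz \cite{AGS1} obtained a viscosity characterization for the Markovian parallel server model. For the multiclass single server queue with linear cost, a priority rule is known to be asymptotically optimal when the cost coefficients are large enough. This was shown in \cite{AGS2} for $M/M/1$ and by Atar and Mendelson \cite{AM} for $G/G/1$.

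Optimal steady state exponents are known for delays \cite{SR,St03}, and for queue lengths in wireless models where the random service rates are observed before a decision is made \cite{St08,VL}. Single-hop models with partial channel observation are treated in \cite{GCS}. Here the outcome of a service is revealed only after effort has been spent on it, and the job may then go anywhere in the network.

Several of our ingredients come from elsewhere. The right side of \eqref{intro} is Hopf's formula for a Hamilton--Jacobi equation with convex data \cite{Hopf,BE}, although we use no PDE theory. The policies are relatives of back-pressure \cite{TE}. Their potential functions are those of the regularized form of Blackwell approachability \cite{Shi}, whose connection with max-weight scheduling is described in \cite{WX}. Weights that vanish on empty buffers appear in \cite{Meyn}, a square root normalization in \cite{St08}, and exponential smoothing of piecewise affine functions in \cite{DSW}. The main new tool is Lemma \ref{lem:up}, an exponential estimate for general primitives under an adapted, slowly varying tilt.

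Section \ref{sec2} sets up the model, defines $H$ and states the exponential estimates. The three network theorems are in \S\ref{sec3}. In \S\ref{sec4} we return to the scheduling problem of \cite{ABDW}, and \S\ref{sec5} records what is not covered. The proofs for \S\ref{sec2} and \S\ref{sec3} are in the Appendix.

\section{Controlled networks and their Hamiltonian}\label{sec2}

Throughout, $|\cdot|$ is the Euclidean norm, $e_i$ are the unit vectors, $\one=\sum_ie_i$, and inequalities between vectors hold coordinatewise. The Euclidean projection on a closed convex set $K$ is $\Pi_K$. The constant $C$ may change from line to line.

\subsection{Model equations and uncertainty classes}

There are $d$ buffers and $J$ \emph{activities}. Activity $j$ works, one at a time, through a sequence of \emph{tasks} $(\eta_{j,m},\xi_{j,m})$, $m\ge1$. Here $\eta_{j,m}>0$ is the processing time, and $\xi_{j,m}$ is the change in the queue lengths when the task is completed. It lies in a finite set $\Xi_j\subset\Z^d$, and $b>0$ denotes a bound on all the $|\xi_{j,m}|$. Each activity is either an \emph{input}, with $\Xi_j\subset\Z^d_+$, or a \emph{service} of a buffer $i(j)$, with $\Xi_j\subset-e_{i(j)}+\Z_+^d$.

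The effort rates $u(t)=(u_j(t))$ lie in a nonempty compact set $\cU\subset[0,1]^J$. We assume that a service can always be idled: replacing a service coordinate of $u\in\cU$ by $0$ gives a point of $\cU$. With $U_j(t)=\int_0^tu_j(r)dr$, the queue lengths are
\[
X(t)=X(0)+\sum_{j}\sum_{m}\xi_{j,m}1\{\eta_{j,1}+\dots+\eta_{j,m}\le U_j(t)\},
\]
where $X(0)\in\Z^d_+$ is deterministic. An external arrival stream is an input with $u_j\equiv1$. The model contains multiclass networks with random routing, parallel server systems, switched networks, batch arrivals, splitting of jobs, and controlled routing of Poisson arrivals.

The \emph{current} task of activity $j$ at time $t$ is its first uncompleted one, and $\rho_j(t)$ is the remaining processing time of that task. The total number of completions in $(s,t]$ is $N(s,t)$.

The observed history $\cF_t$ is generated by an independent random seed and by the times, activities and jumps of the completions up to $t$. At time $0$ and at each completion epoch, a \emph{policy} $\pi$ selects, as a measurable function of this history, a measurable $\cU$-valued path that $u$ follows until the next epoch. It must keep $X$ in $\Z_+^d$ almost surely. Stopping times refer to $(\cF_t)$. For a stopping time $\sigma$, the larger $\sigma$-field $\cG_\sigma$ is generated by the seed and all tasks completed or current at $\sigma$.

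For each $j$ we are given a nonempty set $\cM_j$ of laws of $(\eta,\xi)$. Our only standing assumption on these sets is the following.
\begin{itemize}
\item[(A1)] Each $\cM_j$ is tight on $(0,\infty)\times\Xi_j$.
\end{itemize}
The class $\cQ$ consists of all models $Q$ under which the $J$ task sequences are independent, and each task of activity $j$ has a conditional law in $\cM_j$ given the earlier tasks of $j$. The subclass in which every sequence is IID is $\Qi$.

Condition (A1) holds when $\cM_j$ is a single law, however heavy its tail. It holds for a R\'enyi ball about a given law, by \cite[(2.4)]{ABDW}. It also holds for the set of laws whose hazard rate lies between two positive constants. In that case $\cQ$ contains the renewal and Cox models used for scheduling in \cite{ABDW}.

\subsection{The Hamiltonian and the allocation rule}

For $p\in\R^d$ define
\begin{equation}\label{hj}
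h_j(p)=\min\big\{\kappa\in\R:\ E_F\,e^{p\cdot\xi-\kappa\eta}\le1\text{ for all }F\in\cM_j\big\}.
\end{equation}
By (A1), the inequality holds for large $\kappa$ and fails for very negative $\kappa$. The set of $(p,\kappa)$ satisfying it is convex, and is closed by Fatou's lemma. Hence $h_j$ is finite and convex, and so locally Lipschitz. Also $h_j(0)=0$, and $h_j(p)\le h_j(q)$ whenever $p\cdot\xi\le q\cdot\xi$ on $\Xi_j$. If $\eta$ is exponential with rate $\mu$ and independent of $\xi$, then $h_j(p)=\mu(Ee^{p\cdot\xi}-1)$. Put
\[
h(p,u)=\sum_ju_jh_j(p),\qquad H(p)=\min_{u\in\cU}h(p,u).
\]
The function $H$ is continuous. By convexity,
\begin{equation}\label{star}
h(\la p,u)\le\la h(p,u),\qquad 0\le\la\le1.
\end{equation}

Let $u^*(p)$ be a Borel selection of a minimizer in $H(p)$, chosen so that every service with $h_j(p)\ge0$ is idled. All the policies in \S\ref{sec3} have the form $u(t)=u^*(p(t))$ for a \emph{weight process} $p(t)\ge0$. Such a rule keeps $X$ nonnegative provided that
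\begin{equation}\label{adm}
p_i(t)=0\quad\text{whenever}\quad X_i(t)\le J.
\end{equation}
Indeed, if $p\ge0$ and $p_{i(j)}=0$, then $p\cdot\xi\ge0$ on $\Xi_j$, so $h_j(p)\ge0$ and service $j$ is idled. Thus only buffers with more than $J$ jobs are served, and at most $J$ tasks are completed at one epoch.

\subsection{Exponential estimates}

The constants in the next three lemmas do not depend on the policy, the initial state or the times involved. In the first two they also do not depend on $Q\in\cQ$. Write $\Var(p;s,t)$ for the total variation of a path $p$ on $[s,t]$, and
\[
\kappa_j^\infty=\sup\Big\{\kappa\ge0:\sup_{F\in\cM_j}E_Fe^{\kappa\eta}<\infty\Big\}.
\]

\begin{lemma}\label{lem:N}
For each $\theta>0$ there is $C$ such that $E_Q[e^{\theta N(\sigma,\sigma+t)}\mid\cG_\sigma]\le Ce^{Ct}$ for all $t\ge0$ and all bounded stopping times $\sigma$.
\end{lemma}

\begin{lemma}\label{lem:up}
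Fix $R,\eps>0$. There are constants $\gamma,C_0,C>0$ and $k_j\in\{0\}\cup(0,\kappa^\infty_j)$ with the following property. Let $p(\cdot)$ be any right-continuous $(\cF_t)$-adapted process of locally finite variation with values in $\{p\ge0:|p|\le R\}$, and set
\[
D(s,t)=\int_{(s,t]}p(r-)\cdot dX(r)-\int_s^th(p(r),u(r))\,dr+\gamma N(s,t)-C_0\Var(p;s,t)-\eps(t-s).
\]
Then for all $s\ge0$ and all bounded stopping times $\tau\ge s$,
\[
E_Q[e^{D(s,\tau)}\mid\cG_s]\le C\exp\Big\{\sum_jk_j\rho_j(s)\Big\},\qquad\qquad E_Qe^{D(0,\tau)}\le C.
\]
\end{lemma}

\begin{lemma}\label{lem:low}
Fix $p\in\R^d$ and $\eps>0$. There are $Q\in\Qi$ and $C$ such that, for all $s\ge0$ and all bounded stopping times $\tau\ge s$,
\[
E_Q\big[e^{p\cdot(X(\tau)-X(s))-(H(p)-\eps)(\tau-s)}\mid\cG_s\big]\ge\exp\Big\{-C-C\sum_j\rho_j(s)\Big\}.
\]
In particular, for $s=0$ the unconditional expectation is bounded below by a positive constant.
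\end{lemma}

\begin{remark}
The term $\gamma N$ is what makes Lemma \ref{lem:up} useful. When the weights change by a small amount at each completion, it absorbs both their total variation and the second order terms of a potential function. The lemma then substitutes for a generator computation.
\end{remark}

\section{Results on networks}\label{sec3}

The three criteria are treated in \S\S\ref{sec31}--\ref{sec33}, and examples follow in \S\ref{sec34}. In \S\ref{sec31} and \S\ref{sec32} the $n$th system starts at $X(0)=x^n$, where $x^n/n\to x\in\R^d_+$, and only (A1) is assumed. The proofs are in \S\ref{secA2}.

\subsection{Risk-sensitive terminal cost}\label{sec31}

Let $g:\R^d_+\to\R$ be convex, nondecreasing and Lipschitz, and let $g^*(p)=\sup_{y\ge0}\{p\cdot y-g(y)\}$. For $T>0$ put
\[
\cJ^n(\pi,Q)=\frac1n\log E_Q\,e^{ng(X(nT)/n)},\qquad V=\max_{p\ge0}\{p\cdot x-g^*(p)+TH(p)\}.
\]
With $\mathcal E=\{(p,a)\in\R^d_+\times\R:a\ge g^*(p)\}$, let $\pi^n$ be the policy whose weights on $[0,nT]$ are given by
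\begin{equation}\label{pol1}
(p(t),a(t))=\Pi_{\mathcal E}\Big(\frac{z(t)}{\sqrt n}\Big),\qquad z(t)=\Big(X(t)-\Big(1-\frac t{nT}\Big)x^n-J\one,\ -\frac tT\Big).
\end{equation}

\begin{theorem}\label{th1}
The weights \eqref{pol1} satisfy \eqref{adm}, and
\[
\lim_n\,\inf_\pi\sup_{Q\in\cQ}\cJ^n(\pi,Q)=\lim_n\sup_{Q\in\Qi}\inf_\pi\cJ^n(\pi,Q)=\lim_n\,\sup_{Q\in\cQ}\cJ^n(\pi^n,Q)=V.
\]
\end{theorem}

\begin{remark}
By the first equality, the worst-case exponent would be no better if the controller were told the model and the model were guaranteed to be of renewal type. For $g(y)=c\cdot y$ we have $V=\max_{0\le p\le c}\{p\cdot x+TH(p)\}$. If also $x^n=0$, the weights are simply $p_i=c_i\wedge(X_i-J)^+/\sqrt n$.
\end{remark}

\subsection{Risk-sensitive escape time}\label{sec32}

For the rest of \S\ref{sec3}, $g$ is a \emph{gauge}: it is convex, nondecreasing, positively homogeneous, and positive on $\R^d_+\setminus\{0\}$. For $p\ge0$ let
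\[
g^\circ(p)=\max\{p\cdot y:y\ge0,\ g(y)\le1\}.
\]
Separate buffers of sizes $nz_i$ correspond to $g(y)=\max_iy_i/z_i$ and $g^\circ(p)=p\cdot z$. A shared buffer corresponds to $g(y)=\sum_iy_i$ and $g^\circ(p)=\max_ip_i$.

Assume $g(x)<1$, fix $c>0$, and let $\tau_n=\inf\{t:g(X(t))\ge n\}$. The cost of \cite{ADS1} and our candidate for its exponent are
\[
\cJ^n_{\rm esc}(\pi,Q)=\frac1n\log E_Q\,e^{-c\tau_n},\qquad W=\inf\{g^\circ(p)-p\cdot x:\ p\ge0,\ H(p)>c\}.
\]
Since $g^\circ(p)-p\cdot x\ge(1-g(x))g^\circ(p)$ and $H(0)=0$, we have $W\in(0,\infty]$. For finite $w\in(0,W]$, let $\pi^n_w$ use the weights
\begin{equation}\label{pol2}
p(t)=\Pi_{K_w}\Big(\frac{X(t)-nx-J\one}{\sqrt n}\Big),\qquad K_w=\{p\ge0:g^\circ(p)-p\cdot x\le w\},
\end{equation}
before $\tau_n$, and the weight $0$ afterwards.

\begin{theorem}\label{th2}
The weights of $\pi_w^n$ satisfy \eqref{adm}, and $\limsup_n\sup_{Q\in\cQ}\cJ^n_{\rm esc}(\pi^n_w,Q)\le-w$. Moreover,
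\[
\lim_n\,\inf_\pi\sup_{Q\in\cQ}\cJ^n_{\rm esc}(\pi,Q)=\lim_n\sup_{Q\in\Qi}\inf_\pi\cJ^n_{\rm esc}(\pi,Q)=-W.
\]
In particular, $\pi^n_W$ is asymptotically optimal when $W<\infty$.
\end{theorem}

\subsection{Steady state overflow}\label{sec33}

Define
\[
\theta^*=\inf\{g^\circ(p):\ p\ge0,\ H(p)>0\}.
\]
On an infinite horizon we need a regularity condition on the tails and a nondegeneracy condition.
\begin{itemize}
\item[(A2)] For each $j$, $\kappa_j^\infty>0$, and $\sup_{F\in\cM_j}\sup_{a\ge0}E_F[e^{\kappa(\eta-a)}\mid\eta>a]<\infty$ for all $\kappa<\kappa^\infty_j$.
\item[(A3)] If $p\ge0$, $p\ne0$, $u\in\cU$ and $h(p,u)=H(p)=0$, then $h(p/2,u)<0$.
\end{itemize}
In (A2), $a$ ranges over values with $F(\eta>a)>0$. That condition holds for a phase-type, gamma or bounded law, for a law with increasing hazard rate, and for hazard rate bands. Example \ref{ex:open} verifies (A3) for ordinary networks. Let $\pi^*$ be the stationary policy with weights $\mathbf p(X(t))$, where
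\begin{equation}\label{pol3}
\mathbf p(y)=\Pi_{K^*}\Big(\frac{y-J\one}{\sqrt{1+|y|}}\Big),\qquad K^*=\{p\ge0:g^\circ(p)\le\theta^*\}.
\end{equation}

\begin{theorem}\label{th3}
Assume (A1)--(A3) and $0<\theta^*<\infty$.
\begin{itemize}
\item[(a)] The weights \eqref{pol3} satisfy \eqref{adm}. Under $\pi^*$, from any fixed initial state,
\[
\limsup_{n\to\infty}\frac1n\log\,\sup_{Q\in\cQ}\,\sup_{t\ge0}\,Q\big(g(X(t))\ge n\big)\le-\theta^*.
\]
\item[(b)] For each $\theta>\theta^*$ there are $Q\in\Qi$ and $n_0$ such that, for every $n\ge n_0$, every policy and every initial state,
\[
\liminf_{t\to\infty}\frac1t\int_0^tQ\big(g(X(s))\ge n\big)\,ds\ge e^{-\theta n}.
\]
\end{itemize}
\end{theorem}

\subsection{Examples}\label{sec34}

\begin{example}[Ordinary open networks]\label{ex:open}
Suppose that each $\cM_j$ is a single law and that (A2) holds. Let all inputs run at rate $1$, with nondeterministic interarrival times independent of the batches. Suppose that every service can be given positive effort and sends its job to at most one buffer, and that the exit can be reached from every buffer. We check (A3).

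Let $p\ge0$ be nonzero. Some service takes a job, with positive probability, out of the set of buffers on which $p_i$ is maximal. For this service $Ee^{p\cdot\xi}<1$, so $h_j(p)<0$ by (A2). Hence $H(p)=0$ forces $h_k(p)>0$ for some input $k$. For this input $Z=e^{p\cdot\xi-h_k(p)\eta}$ is nonconstant with $EZ\le1$. Thus $E\sqrt Z<1$, which gives $h_k(p/2)<h_k(p)/2$. Convexity of the remaining terms yields (A3).
\end{example}

\begin{example}[Re-entrant lines]
In the setting of Example \ref{ex:open}, let jobs arrive singly at buffer $1$ and visit buffers $1,\dots,d$ in order. Station $s$ shares unit effort among a set $B_s$ of buffers, and these sets partition $\{1,\dots,d\}$. Let $\Lambda_0$ and $\Lambda_i$ be the log moment generating functions of the interarrival time and of the service time at buffer $i$. Assume that they are continuous as extended real functions. Put
\[
L_s=\sum_{i\in B_s}\Lambda_i,\qquad r_s^*=\inf\{r>0:L_s(r)+\Lambda_0(-r)>0\}.
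\]
Then for the total population $g(y)=\sum_iy_i$,
\[
\theta^*=-\Lambda_0\big(-\min_sr_s^*\big).
\]
This is the queue length exponent of the worst station in isolation, regarded as a $GI/GI/1$ queue that performs all of its work on a job at once.

To verify the formula, put $p_{d+1}=0$ and $r_s=\max_{i\in B_s}(-h_i(p))^+$, and let $r=\sum_sr_s$. Then $p_i-p_{i+1}\le\Lambda_i(r_s)$ for $i\in B_s$. If $H(p)>0$, then by convexity
\[
-\Lambda_0(-r)<p_1\le\sum_sL_s(r_s)\le\max_sL_s(r),
\]
so $r\ge\min_sr_s^*$. Conversely, given $r>r^*_s$, take $p_1$ slightly above $-\Lambda_0(-r)$. Let $p_i$ decrease to $0$, dropping only at $i\in B_s$ and there by at most $\Lambda_i(r)$. Then $H(p)>0$ and $g^\circ(p)=p_1$.
\end{example}

\section{The risk-sensitive scheduling problem}\label{sec4}

We now specialize to the model of \cite{AGS2,AM} and \cite[\S4.2]{ABDW}, where the optimal policy can be taken to be much simpler than \eqref{pol1}.

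\subsection{Optimality of a static index}

Class $i\in\{1,\dots,d\}$ has an input with jump $e_i$, which runs at rate $1$, and a service with jump $-e_i$. The service efforts sum to at most $1$. The cost is $g(y)=c\cdot y$ with $c_i>0$.

Write $A_i(p_i)$ and $-S_i(p_i)$ for the functions \eqref{hj} of these two activities. They satisfy $A_i(0)=S_i(0)=0$, and $A_i$ and $S_i$ are continuous and nondecreasing. For $p\ge0$,
\[
H(p)=\sum_iA_i(p_i)-\max_iS_i(p_i).
\]
Define the \emph{index} of class $i$ by
\[
r_i=S_i(c_i)=\max\{r:\ E_Fe^{r\eta}\le e^{c_i}\text{ for every admissible class $i$ service law }F\}.
\]
Label the classes so that $r_1\ge\dots\ge r_d$, and put $r_{d+1}=0$. For $1\le k\le d+1$ define the vector $p^k$ by
\[
p_i^k=\max\{q\in[0,c_i]:S_i(q)\le r_k\}.
\]
Then $c=p^1\ge p^2\ge\dots\ge p^{d+1}$, and
\begin{equation}\label{pk}
p^k_i=c_i\ \ (i\ge k),\qquad S_i(p_i^k)=r_k\ \ (i\le k),\qquad H(p^k)=\sum_iA_i(p_i^k)-r_k.
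\end{equation}
Let $\pi^{\rm pr}$ be the preemptive rule that serves the nonempty class with the smallest label.

\begin{theorem}\label{th4}
Assume (A1). For all $c$, $x$ and $T$,
\[
\lim_n\sup_{Q\in\cQ}\cJ^n(\pi^{\rm pr},Q)=V=\max_{1\le k\le d+1}\{p^k\cdot x+TH(p^k)\}.
\]
\end{theorem}

\begin{proof}
Call the last expression $V'$. Since $0\le p^k\le c$, we have $V'\le V$. By Theorem \ref{th1} it therefore suffices to show that the limit superior is at most $V'$.

Let $H_k=\max_{l\le k}H(p^l)$. As $p^k$ decreases in $k$, we have $\max_k\{p^k\cdot x+TH_k\}=V'$. Fix $L,\eps>0$ and define
\[
\Phi(t,y)=\sqrt n\,\log\sum_{k=1}^{d+1}\exp\Big\{\frac{p^k\cdot y+(nT-t)H_k}{\sqrt n}+kL\Big\}.
\]
Then $\Phi(nT,y)\ge c\cdot y$ and $\Phi(0,x^n)=nV'+o(n)$. All second derivatives of $\Phi$ are bounded by $C/\sqrt n$. If $\omega_k$ denotes the $k$th summand divided by the sum, then $\nabla_y\Phi=\sum_k\omega_kp^k$ and $\partial_t\Phi=-\sum_k\omega_kH_k$.

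Let $l$ be the first nonempty class in state $y$, with $l=d+1$ if $y=0$, and let $u$ be the allocation of $\pi^{\rm pr}$. For $k\ge l$, \eqref{pk} gives $h(p^k,u)=H(p^k)\le H_k$. For $k<l$, it gives $p^k\cdot y=p^l\cdot y$. Since also $H_k\le H_l$, it follows that $\omega_k\le e^{-L}$ for these $k$ and all $t\le nT$. By convexity of $h(\cdot,u)$,
\[
\partial_t\Phi+h(\nabla_y\Phi,u)\le\sum_k\omega_k\big(h(p^k,u)-H_k\big)\le C_1e^{-L},
\]
where $C_1$ does not depend on $L$ or $n$.

Apply Lemma \ref{lem:up} with $p(t)=\nabla_y\Phi(t,X(t))$. The second order terms at the jumps of $\Phi(t,X(t))$, and $\Var(p;0,nT)$, are both at most $C(N(0,nT)+n)/\sqrt n$. Hence for large $n$,
\[
c\cdot X(nT)\le nV'+D(0,nT)+nT(\eps+C_1e^{-L})+o(n),
\]
with a deterministic $o(n)$. Take exponential moments, and let $n\to\infty$, then $L\to\infty$ and $\eps\to0$.
\end{proof}

\subsection{Comparison with the R\'enyi bound}

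\begin{example}[Markovian model]\label{ex:M}
Let the arrival and service rates be $\la_i$ and $\mu_i$. Then $A_i(q)=\la_i(e^q-1)$, $S_i(q)=\mu_i(1-e^{-q})$ and $r_i=\mu_i(1-e^{-c_i})$. For $x=0$,
\begin{equation}\label{MM1}
V=T\max_{1\le k\le d}\Big[\sum_{i<k}\frac{\la_ir_k}{\mu_i-r_k}+\sum_{i\ge k}\la_i(e^{c_i}-1)-r_k\Big]^+.
\end{equation}
The upper bound of \cite{AGS2}, on which \cite{ABDW} relies, is $T\min_u\sum_i(\la_i(e^{c_i}-1)-u_ir_i)^+$, with the minimum over service allocations. It was shown there to be exact when $e^{-c_i}<\la_i/\mu_i$ for all $i$. It is not exact in general. For $\la=(2,2)$, $\mu=(8,4)$ and $c_1=c_2=\log2$, it equals $T$, while $V=2T/3$.
\end{example}

\begin{example}[Hazard rate bands]
Let the interarrival and service hazard rates of class $i$ lie in $[\underline\la_i,\bar\la_i]$ and $[\underline\mu_i,\bar\mu_i]$, where all endpoints are positive. This is the class of \cite[Theorem 4.2]{ABDW}, where the cost is $\beta c\cdot y$ and is normalized by $1/\beta$. By stochastic ordering, $A_i$ and $S_i$ are those of Example \ref{ex:M} with rates $\bar\la_i$ and $\underline\mu_i$. So the exact robust value is $1/\beta$ times \eqref{MM1}, evaluated at these rates and at $\beta c$. It is attained by the index $\underline\mu_i(1-e^{-\beta c_i})$.

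If $\sum_i\bar\la_i/\underline\mu_i<1$, this value is $0$ for all small $\beta$. Indeed, the $k$th bracket in \eqref{MM1} is then at most $r_k(\sum_i\bar\la_i/(\underline\mu_i-r_k)-1)<0$. For nondegenerate bands, the R\'enyi bound of \cite{ABDW} is positive for every $\beta$. It is an infimum, over an auxiliary sensitivity parameter, of a positive decreasing term plus a nonnegative term that tends to infinity.
\end{example}

\section{Concluding remarks}\label{sec5}

The formulas of \S\ref{sec3} are finite dimensional because a single constant tilt $p$ gives a sharp lower bound against all policies. The matching upper bounds use the convexity of the cost. They do not cover the running costs and nonconvex data allowed in the Markovian characterizations of \cite{ADS1,AGS1}.

The model has three further limitations. Services may be interrupted and resumed. Each service draws on one buffer, so assembly operations are excluded. The uncertainty classes constrain each task separately, so the classes of \cite[Theorem 3.1(i), (iii), (iv)]{ABDW}, which are defined by long run averages, are not treated exactly.

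\appendix
\section{Appendix}

\subsection{Proofs of results from \S\ref{sec2}}

Fix integers $m_j\ge1$, and condition on the seed and on the first $m_j$ tasks of each activity $j$. By the independence of the activities, task $m_j+1$ of activity $j$ then has a law in $\cM_j$. Moreover, the conditioning determines the observed history up to and including the first time at which some activity $j$ completes its task $m_j$. Partitioning according to the numbers of the current tasks gives two facts.

\medskip\noindent
(I) Let $\sigma$ be a bounded stopping time. List the tasks that become current after $\sigma$ in the order in which they do so, breaking ties by activity. Let the $k$th belong to activity $j_k$ and become current at time $a_k$, with $a_k=\infty$ if the list ends earlier. Let $\cH_k$ be generated by $\cG_\sigma$ and the first $k$ listed tasks. Then $a_k$, $j_k$ and the observed history up to $a_k$ are $\cH_{k-1}$-measurable. Given $\cH_{k-1}$, the $k$th task has a law in $\cM_{j_k}$. For a stopping time $\tau\ge\sigma$, the number $N(\sigma,\tau)=\#\{k:a_k\le\tau\}$ is an $(\cH_k)$-stopping time. Likewise, given $\cG_\sigma$, the later tasks of any one activity $j$ have successive conditional laws in $\cM_j$.

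\medskip\noindent
(II) Given $\cF_s$, the current tasks are independent. That of activity $j$ has law $F(\,\cdot\mid\eta>a)$ for some $F\in\cM_j$, where $a$ is the processing it has received. Hence, under (A2), for any $k_j\in[0,\kappa_j^\infty)$,
\begin{equation}\label{res}
E_Q\Big[\exp\Big\{\sum_jk_j\rho_j(s)\Big\}\Bigm|\cF_s\Big]\le C,
\end{equation}
uniformly in $s$, $Q$ and the policy.

\medskip\noindent{\bf Proof of Lemma \ref{lem:N}.}
By (A1) there is $\kappa>0$ with $E_Fe^{2J\theta-\kappa\eta}\le1$ for all $F\in\bigcup_j\cM_j$. Suppose $N(\sigma,\sigma+t)\ge J(m+1)$. Then, for some activity, the $m$ tasks that follow the one current at $\sigma$ have total processing time at most $t$. By (I) and Markov's inequality, this has conditional probability at most $Je^{\kappa t-2J\theta m}$. Multiply by $e^{\theta J(m+2)}$ and sum over $m\ge0$.
\qed

\medskip\noindent{\bf Proof of Lemma \ref{lem:up}.}
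Let $K=\{p\ge0:|p|\le R\}$ and $\delta=\eps/J$. Put $\kappa_j=\max_K(-h_j)\ge0$ and $k_j=(\kappa_j-\delta)^+$. Applying \eqref{hj} at a maximizer gives $E_Fe^{\kappa_j\eta}\le e^{Rb}$ for $F\in\cM_j$. Thus $k_j=0$ or $k_j<\kappa_j^\infty$, and
\begin{equation}\label{long}
\lim_{\ell\to\infty}\sup_{F\in\cM_j}E_F[e^{k_j\eta};\eta>\ell]=0.
\end{equation}
For $k_j=0$ this is (A1). Otherwise the expectation is at most $e^{Rb-\delta\ell}$.

\emph{Step 1: a bound for one task.} For $p\in K$, the variable $Z=e^{p\cdot\xi-h_j(p)\eta}$ has $E_FZ\le1$. By (A1) there is a compact interval $I\subset(0,\infty)$ with $F(\eta\in I)\ge1/2$ for all $F\in\bigcup_j\cM_j$. On $\{\eta\in I\}$, the variable $Z(1-e^{-\delta\eta})$ is bounded below by a positive constant. So there is $\beta>0$, independent of $j$, $p$ and $F$, with $E_F[Ze^{-\delta\eta}]\le1-2\beta$.

Choose $\gamma\in(0,1]$ with $e^\gamma(1-2\beta)\le1-\beta$. By \eqref{long}, choose $\ell$ with $e^{1+Rb}E_F[e^{k_j\eta};\eta>\ell]\le\beta$ for all $j$ and $F\in\cM_j$. Define
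\[
\psi_j(p;\eta,\xi)=\begin{cases}\gamma+p\cdot\xi-(h_j(p)+\delta)\eta,&\eta\le\ell,\\ 1+Rb+k_j\eta,&\eta>\ell.\end{cases}
\]
Then $E_Fe^{\psi_j(p;\eta,\xi)}\le1$ for all $p\in K$ and $F\in\cM_j$.

List the tasks as in (I) with $\sigma=s$. Let $\Psi_k$ be $\psi_{j_k}$ evaluated at $p(a_k)$ and the $k$th task, and let $\nu=N(s,\tau)$. By (I) and optional stopping for nonnegative supermartingales,
\begin{equation}\label{super}
E_Q\Big[\exp\Big\{\sum_{k\le\nu}\Psi_k\Big\}\Bigm|\cG_s\Big]\le1.
\end{equation}

\emph{Step 2: a pathwise comparison.} To a task of activity $j$ that is current during $[a,a')$, where $s<a'\le\infty$ and $a\le\tau$, assign the contribution
\[
\Delta=1\{a'\le\tau\}\big(\gamma+p(a'-)\cdot\xi\big)-\int_{[a,a')\cap[s,\tau]}\big(h_j(p(r))+\delta\big)u_j(r)\,dr.
\]
Since $\delta\sum_ju_j\le\eps$, the sum of all contributions is at least $D(s,\tau)+C_0\Var(p;s,\tau)$. Every task satisfies $\Delta\le1+Rb+k_jv$, where $v$ is the processing it receives during $[s,\tau]$. There are four cases.
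\begin{itemize}
\item A task that is current at $s$ has $\Delta\le1+Rb+k_j\rho_j(s)$.
\item A listed task with $\eta>\ell$ has $\Delta\le\Psi_k$.
\item A listed task with $\eta\le\ell$ that is completed by $\tau$ has $\int_a^{a'}u_j\,dr=\eta$. Hence $\Delta\le\Psi_k+(b+L\ell)\Var(p;a,a')$, where $L$ is a Lipschitz constant for the $h_j$ on $K$.
\item A listed task with $\eta\le\ell$ that is not completed by $\tau$ has $\Delta\le\Psi_k+C$, as $\Delta$ and $\Psi_k$ are bounded. There are at most $J$ such tasks.
\end{itemize}
For a fixed activity the intervals $[a,a')$ are disjoint. Thus, with $C_0=J(b+L\ell)$,
\[
D(s,\tau)\le C+\sum_jk_j\rho_j(s)+\sum_{k\le\nu}\Psi_k.
\]
The first assertion follows from \eqref{super}. For the second, the variables $\rho_j(0)=\eta_{j,1}$ are independent and satisfy $E_Qe^{k_j\eta_{j,1}}\le e^{Rb}$.
\qed

\medskip\noindent{\bf Proof of Lemma \ref{lem:low}.}
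Let $\alpha_j=h_j(p)-\eps/J$. By \eqref{hj} and monotone convergence there are $F_j\in\cM_j$ and $\ell<\infty$ such that
\[
\zeta_j=E_{F_j}[e^{p\cdot\xi-\alpha_j\eta};\eta\le\ell]\ge1\quad\text{for all }j.
\]
Let $Q$ be the IID model with laws $F_j$, and list the tasks as in (I) with $\sigma=s$. For the $k$th task $(\eta,\xi)$, put
\[
Y_k=\zeta_{j_k}^{-1}1\{\eta\le\ell\}e^{p\cdot\xi-\alpha_{j_k}\eta}.
\]
These variables are uniformly bounded and have conditional mean $1$. By Lemma \ref{lem:N}, $\nu=N(s,\tau)$ has all exponential moments. Dominated convergence therefore gives $E_Q[\prod_{k\le\nu}Y_k\mid\cG_s]=1$.

Suppose the product is nonzero, so that the first $\nu$ listed tasks have $\eta\le\ell$. The total processing time of those belonging to activity $j$ differs from $U_j(\tau)-U_j(s)$ by at most $\ell+\rho_j(s)$. The sum of all their jumps differs from $X(\tau)-X(s)$ by at most $2Jb$. Since $\zeta_j\ge1$,
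\[
\log\prod_{k\le\nu}Y_k\le p\cdot(X(\tau)-X(s))-\sum_j\alpha_j\big(U_j(\tau)-U_j(s)\big)+C+C\sum_j\rho_j(s).
\]
Finally, $\sum_j\alpha_ju_j\ge H(p)-\eps$ for all $u\in\cU$.
\qed

\subsection{Proofs of results from \S\ref{sec3}}\label{secA2}

We begin with three observations.

First, a convex, nondecreasing, Lipschitz $g$ extends to $\R^d$ as $g(y^+)$, with the same properties. Taking a subgradient shows that for each $y\ge0$ there is $p\ge0$ with $g(y)=p\cdot y-g^*(p)$. A gauge is Lipschitz and satisfies $p\cdot y\le g^\circ(p)g(y)$. For each $y\neq0$, a subgradient gives a nonzero $p\ge0$ for which equality holds. Both $g^*$ and $g^\circ$ are nondecreasing.

Second, if a closed convex set $K$ is stable under replacing the $i$th coordinate by $0$, and that coordinate is nonnegative on $K$, then $z_i\le0$ implies $\Pi_K(z)_i=0$. Otherwise the replacement would give a closer point. This proves \eqref{adm} for the weights \eqref{pol1} and \eqref{pol3}.

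Third, for a nonempty closed convex $K$, put
\[
\Phi_K(z)=\max_{q\in K}\Big\{q\cdot z-\frac{\sqrt n}2|q|^2\Big\}.
\]
The maximizer is $\Pi_K(z/\sqrt n)$. It is the gradient of $\Phi_K$ and is $n^{-1/2}$-Lipschitz in $z$. Suppose that $z(t)$ moves with constant velocity $v$ between epochs, and that its only jumps are those of $X$, in the first $d$ coordinates. Let $q(t)=\Pi_K(z(t)/\sqrt n)$, and let $p(t)$ consist of the first $d$ coordinates of $q(t)$. Each jump of $X$ has size at most $Jb$, so
\begin{equation}\label{chain}
\begin{split}
\Phi_K(z(t))-\Phi_K(z(0))&\le\int_{(0,t]}p(r-)\cdot dX(r)+\int_0^tq(r)\cdot v\,dr+\frac{Jb^2}{\sqrt n}N(0,t),\\
\Var(p;0,t)&\le\frac{bN(0,t)+|v|t}{\sqrt n}.
\end{split}
\end{equation}

\medskip\noindent{\bf Proof of Theorem \ref{th1}.}
Let $R>0$ be a Lipschitz constant for $g$. If $p\ge0$ and $g^*(p)<\infty$, then $|p|\le R$. Since $g^*$ is lower semicontinuous, the maximum defining $V$ is attained. The three quantities in the theorem are ordered, with the second the smallest and the third the largest. So it suffices to bound the second from below and the third from above.

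\emph{Lower bound.} Let $p$ attain the maximum and fix $\eps>0$. We have $ng(X/n)\ge p\cdot X-ng^*(p)$. For the model $Q$ of Lemma \ref{lem:low} and every policy, it follows that
\[
\cJ^n(\pi,Q)\ge p\cdot x^n/n-g^*(p)+T(H(p)-\eps)-C/n.
\]
Let $n\to\infty$ and then $\eps\to0$.

\emph{Upper bound.} Use \eqref{chain} with $K=\mathcal E$ and $v=(x^n/(nT),-1/T)$. Since $z(0)=(-J\one,0)$, we have $\Phi_{\mathcal E}(z(0))\le0$. Under $\pi^n$ we have $h(p(t),u(t))=H(p(t))$ and $a(t)\ge g^*(p(t))$. Therefore, suppressing $t$,
\[
q\cdot v+h(p,u)\le\frac1T\Big(p\cdot\frac{x^n}n-g^*(p)+TH(p)\Big)\le\frac{V+R|x^n/n-x|}T.
\]
Fix $\eps>0$ and let $D$ be as in Lemma \ref{lem:up}. Once $(Jb^2+C_0b)/\sqrt n\le\gamma$, \eqref{chain} gives
\[
\Phi_{\mathcal E}(z(nT))\le D(0,nT)+n(V+\eps T)+o(n),
\]
with a deterministic $o(n)$. Hence, uniformly in $Q\in\cQ$,
\begin{equation}\label{potb}
E_Qe^{\Phi_{\mathcal E}(z(nT))}\le e^{n(V+\eps T)+o(n)}.
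\end{equation}

It remains to compare $\Phi_{\mathcal E}$ with the cost. Let $y=X(nT)/n$, so that $z(nT)=(ny-J\one,-n)$. Take $\bar p\ge0$ with $g(y)=\bar p\cdot y-g^*(\bar p)$. On $\{|y|\le r\}$ we have $|g^*(\bar p)|\le2Rr+|g(0)|$. Inserting $(\bar p,g^*(\bar p))$ in the definition of $\Phi_{\mathcal E}$ shows that, on this event,
\[
ng(y)\le\Phi_{\mathcal E}(z(nT))+C_r\sqrt n.
\]
On $\{|y|>r\}$ we have $bN(0,nT)\ge rn-|x^n|$, and always $ng(y)\le Cn+RbN(0,nT)$. Lemma \ref{lem:N} with $\theta=Rb+1$ gives
\[
E_Q[e^{ng(y)};|y|>r]\le e^{Cn-rn/b},
\]
with $C$ independent of $r$ and $Q$. This is at most $e^{nV}$ when $r$ is large. Together with \eqref{potb} we obtain $\limsup_n\sup_Q\cJ^n(\pi^n,Q)\le V+\eps T$.
\qed

\medskip\noindent{\bf Proof of Theorem \ref{th2}.}
Take $n$ large enough that $g(x^n)<n$.

\emph{Lower bound.} Let $p\ge0$ satisfy $H(p)>c$. Apply Lemma \ref{lem:low} with $\eps=H(p)-c$, $s=0$ and $\tau=\tau_n\wedge t$. Since $g(X(\tau))\le n+C$, we have $p\cdot X(\tau)\le ng^\circ(p)+C$. Thus, for every policy,
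\[
E_Qe^{-c(\tau_n\wedge t)}\ge e^{-ng^\circ(p)+p\cdot x^n-C}.
\]
Let $t\to\infty$, then $n\to\infty$, and optimize over $p$. This gives $\liminf_n\sup_{\Qi}\inf_\pi\cJ^n_{\rm esc}\ge-W$, which is trivial if $W=\infty$.

\emph{Proof of \eqref{adm}.} The set $K_w$ need not be stable under setting a coordinate to $0$, so a separate argument is needed. Let $z=X-nx-J\one$ and $p=\Pi_{K_w}(z/\sqrt n)$. Suppose that $g(X)<n$, $X_i\le J$ and $p_i>0$. Put
\[
\delta=p_ix_i,\qquad p'=\frac w{w+\delta}(p-p_ie_i).
\]
Since $g^\circ$ is nondecreasing and homogeneous, $p'\in K_w$. Also $z_i\le-nx_i$ and $p\cdot z\le n(g^\circ(p)-p\cdot x)\le nw$. Hence
\[
p'\cdot z\ge\frac w{w+\delta}(p\cdot z+n\delta)\ge p\cdot z.
\]
As $|p'|<|p|$, this contradicts the fact that $p$ is the maximizer in $\Phi_{K_w}(z)$.

\emph{Upper bound.} The set $K_w$ is compact, and $H\le c$ on it. Indeed, if $p\in K_w$ had $H(p)>c$, then so would $\la p$ for some $\la<1$, giving $W\le\la w<w$.

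Fix $\la\in(0,1)$. Apply Lemma \ref{lem:up} with $\eps=(1-\la)c$ to $\la p(t)$, where $p(t)$ is defined by \eqref{pol2} for all $t$. Before $\tau_n$, \eqref{star} gives $h(\la p(t),u(t))\le\la c$. By \eqref{chain} with $v=0$, for large $n$ and $\tau=\tau_n\wedge t$,
\[
\la\big(\Phi_{K_w}(z(\tau))-\Phi_{K_w}(z(0))\big)-c\tau\le D(0,\tau).
\]
Here $\Phi_{K_w}(z(0))\le C|x^n-nx|=o(n)$.

On $\{\tau_n\le t\}$, take a nonzero $\bar p\ge0$ with $\bar p\cdot X(\tau_n)=g^\circ(\bar p)g(X(\tau_n))$. Scale it so that $g^\circ(\bar p)-\bar p\cdot x=w$. Then $\bar p\in K_w$ and $\bar p\cdot(X(\tau_n)-nx)\ge nw$, so $\Phi_{K_w}(z(\tau_n))\ge nw-C\sqrt n$. It follows that
\[
E_Q[e^{-c\tau_n};\tau_n\le t]\le e^{-\la nw+o(n)},
\]
uniformly in $t$ and $Q\in\cQ$. Let $t\to\infty$, $n\to\infty$ and $\la\to1$. This proves the first assertion. The second follows on taking $w=W$, or on letting $w\to\infty$ if $W=\infty$.
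\qed

\medskip\noindent{\bf Proof of Theorem \ref{th3}.}
(a) Let $M(y)=\sqrt{1+|y|}$ and
\[
\Phi(y)=\max_{p\in K^*}\Big\{p\cdot(y-J\one)-\frac{M(y)}2|p|^2\Big\}.
\]
The maximizer is $\mathbf p(y)$. Since $K^*$ is compact and $\max_{p\in K^*}p\cdot y=\theta^*g(y)$,
\begin{equation}\label{sand}
\theta^*g(y)-CM(y)\le\Phi(y)\le\mathbf p(y)\cdot y\le\theta^*g(y).
\end{equation}
In particular, there is $r_0>0$ with $|\mathbf p(y)|\ge r_0$ for all large $|y|$.

If $|y'-y|\le Jb$, then $|M(y')-M(y)|\le C/M(y)$. Since projections are contractions, and since $\mathbf p(y')$ is a competitor in the maximum defining $\Phi(y)$,
\begin{equation}\label{slow}
|\mathbf p(y')-\mathbf p(y)|\le\frac C{M(y)},\qquad\Phi(y')\le\Phi(y)+\mathbf p(y)\cdot(y'-y)+\frac C{M(y)}.
\end{equation}

By the definition of $\theta^*$ and continuity, $H\le0$ on $K^*$. Fix $\la\in(0,1)$. Let $p\in K^*$ be nonzero and let $u$ be a minimizer in $H(p)$. Then $h(\la p,u)<0$. This follows from \eqref{star} if $H(p)<0$, and from (A3) and convexity if $H(p)=0$. The set of such pairs $(p,u)$ with $|p|\ge r_0$ is compact, so $h(\la p,u)\le-2\beta$ on it for some $\beta>0$.

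Apply Lemma \ref{lem:up} to $\la\mathbf p(X(t))$ with $\eps=\beta$. By \eqref{slow}, we may choose a ball $B$ containing $X(0)$ so large that $|\mathbf p|\ge r_0$ outside $B$, and that the errors at each epoch outside $B$ are absorbed by $\gamma$. Then, whenever $X$ stays outside $B$ during $[s,t]$,
\begin{equation}\label{exc}
\la\Phi(X(t))\le\la\Phi(X(s))+D(s,t)-\beta(t-s).
\end{equation}

Fix $t$. Let $k\in\{0,\dots,\lfloor t\rfloor\}$ be the least integer such that $X$ visits $B$ during $[(t-k-1)^+,t-k]$, and let $s=t-k$. Then \eqref{exc} holds, trivially so if $k=0$. By \eqref{sand}, $\la\Phi(X(s))\le C(1+N((s-1)^+,s))$. Summing over the possible values of $k$,
\[
E_Qe^{\la\Phi(X(t))}\le\sum_{k=0}^{\lfloor t\rfloor}e^{-\beta k}\,E_Q\Big[e^{C(1+N((t-k-1)^+,\,t-k))}\,E_Q\big[e^{D(t-k,t)}\mid\cF_{t-k}\big]\Big].
\]
The inner expectation is bounded by Lemma \ref{lem:up} and \eqref{res}. The outer one is then bounded by Lemma \ref{lem:N}. Thus $E_Qe^{\la\Phi(X(t))}$ is bounded uniformly in $t$ and $Q$. By \eqref{sand} and Markov's inequality, the limit superior in (a) is at most $-\la\theta^*$. Let $\la\to1$.

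(b) Choose $p\ge0$ with $H(p)>0$ and $\theta'=g^\circ(p)<\theta$. Let $\eps=H(p)/2$, and take $Q$ from Lemma \ref{lem:low}. By \eqref{res}, $E_Q[\sum_j\rho_j(s)\mid\cF_s]$ is bounded. Jensen's inequality then gives $\delta\in(0,1)$ such that, for all $s$ and all bounded stopping times $\tau\ge s$,
\begin{equation}\label{lowc}
E_Q\big[e^{p\cdot(X(\tau)-X(s))-\eps(\tau-s)}\mid\cF_s\big]\ge\delta.
\end{equation}
By Lemma \ref{lem:N} there is $m$ such that, after any bounded stopping time, the next unit of time contains at most $m$ completions with conditional probability at least $1/2$. Put $n'=n+R_gbm$, where $R_g$ is a Lipschitz constant for $g$, and put $L=\theta n/\eps$.

Fix $s$. Let $\sigma=\inf\{t\ge s:g(X(t))\ge n'\}$ and $\tau=\sigma\wedge(s+L)$. On $\{g(X(s))<n'\}$ we have $p\cdot(X(\tau)-X(s))\le\theta'n+C$, and so \eqref{lowc} yields
\[
Q(\sigma\le s+L\mid\cF_s)+e^{-\theta n}\ge\delta e^{-\theta'n-C}.
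\]
On the complementary event $\sigma=s$, and the same inequality is trivial. Hence $Q(\sigma\le s+L)\ge\delta'e^{-\theta'n}$ for large $n$, where $\delta'>0$ does not depend on $s$, the policy or the initial state.

On $\{\sigma\le s+L\}$, the choice of $m$ and $n'$ implies that $g(X)\ge n$ throughout $[\sigma,\sigma+1]$ with conditional probability at least $1/2$. Therefore
\[
\frac1{L+1}\int_s^{s+L+1}Q\big(g(X(t))\ge n\big)\,dt\ge\frac{\delta'e^{-\theta'n}}{2(L+1)}\ge e^{-\theta n}
\]
for all $s$, once $n$ is large enough. Averaging over consecutive intervals proves (b).
\qed

\end{document}
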